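\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.2in, right=1.2in, top=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[A pointwise proof of interior curvature estimates]{A pointwise proof of the interior estimates for special Lagrangian curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior curvature estimate of Qiu and Zhou for special Lagrangian curvature equations, at the critical phase and for convex solutions, in every dimension $n\ge3$. The proof uses only the maximum principle. An explicit cutoff function, built from slopes of chords of the graph, replaces the mean value inequality and all integral estimates.
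\end{abstract}

\maketitle

\section{Introduction}

The special Lagrangian equation $\sum_i\arctan\lambda_i(D^2u)=\Theta$ of Harvey-Lawson \cite{HL} has a counterpart for hypersurfaces, introduced by Smith \cite{Smith}. It requires that the principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ of a hypersurface $M\subset\mathbb R^{n+1}$ satisfy
\begin{equation}\label{eq}
\sum_{i=1}^n\arctan\kappa_i=\Theta
\end{equation}
for a constant phase $\Theta$.

For the Harvey-Lawson equation, interior Hessian estimates are due to Warren-Yuan \cite{WarY1,WarY2} and Wang-Yuan \cite{WY} at critical and supercritical phases, and to Chen-Warren-Yuan \cite{CWY} for convex solutions. Qiu-Zhou \cite{QZ} obtained the following estimate for \eqref{eq}. The purpose of this paper is to prove it in a simpler way.

\begin{theorem}\label{main}
Let $n\ge3$ and $R>0$. Let $M$ be the graph of a bounded smooth function $u$ on $B_R\subset\mathbb R^n$, and suppose that $M$ satisfies \eqref{eq}. Assume either that $\Theta=\frac{(n-2)\pi}2$ or that $M$ is convex. Then
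\[
\sup_{B_{R/2}}|\kappa|\le C\big(n,R,\|u\|_{L^\infty(B_R)}\big).
\]
\end{theorem}

The case $R=10$ contains \cite[Theorem 1.1]{QZ}. As there, the constant does not depend on $\Theta$, and no gradient bound is assumed. We allow every radius because graphs of critical phase exist only over small balls; see Section \ref{sec:radius}.

Estimates of this kind go back to Heinz \cite{Heinz} in dimension two. The critical case with $n=3$ is the scalar curvature equation, which was treated by Qiu \cite{Qiu}. The proof in \cite{QZ} follows the integral method of Warren-Yuan. It combines a Jacobi inequality for the mean curvature, proved by a long case analysis, with a Michael-Simon mean value inequality \cite{MS} on the graph of the Gauss map and an inductive integration by parts against Newton tensors. Other proofs are known in special cases. B.~Wang \cite{BWang} gave a maximum principle proof for convex solutions when $n=3,4$ and $\Theta=\pi$. The scalar curvature estimate of Qiu-Yan \cite{QY}, which uses an auxiliary Dirichlet problem as in Li-Wu \cite{LW}, includes the critical case for $n=3$. For the Harvey-Lawson equation, Shankar \cite{Shankar} replaced the mean value inequality by doubling, compactness and Savin's small perturbation theorem.

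Our proof consists in examining a maximum point of $\eta^\beta\kappa_1$. Here $\kappa_1$ is the largest principal curvature, and $\eta$ is a cutoff made from the steepest slopes of short chords of $M$ in $n$ directions. At this point a commutator term forces $\Theta$ to be close to $\frac{k\pi}2$ for some $k\ge1$, and the linearized operator to be close to a multiple of the Laplacian of an $(n-k)$-plane. One of the $n$ chords is transversal to this plane. If its length is about $r$, then at its far end $M$ has mean curvature at most $Cr$ along the plane, and curvature at most $C/(Kr)$ along the chord, where $K$ is a free parameter. The phase there is thus at most $\frac{k\pi}2-\frac{Kr}C+Cr$, which is too small when $K$ is large. No integration, regularity theory or existence theorem is needed.

Several ingredients come from earlier work, although we prove everything that we use. Lemma \ref{lem:inv} and the sign of $S$ in Lemma \ref{lem:S} are known; see \cite{WY,QZ}. Theorem \ref{jacobi} is a hypersurface form of Wang-Yuan's Jacobi inequality for the largest eigenvalue \cite{WY}. The use of the commutator as a good term is from Sheng-Urbas-Wang \cite{SUW}. The reduction of an interior estimate to the choice of a cutoff in a Pogorelov type estimate follows Chou-Wang \cite{CW} and Mooney \cite{Mooney}. Penalized difference quotients belong to the method of Ishii-Lions \cite{IL}. The closest precedent for ours is in Hung-Liu-Trudinger \cite{HLT}, where a logarithmic penalty bounds second derivatives along a chord for the $\sigma_2$ Hessian equation. Tangent spaces at two points are identified by an isometry, as in Andrews \cite{Andrews} and Qiu-Yan \cite{QY}. What we add is the cutoff function and the way it is used in Section \ref{sec:proof}.

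The gradient bound that we need holds for all phases. A gradient estimate is also given in \cite{QZ}. In Section \ref{sec:grad} we prove the following qualitative form by Korevaar's method \cite{Korevaar}.

\begin{theorem}\label{grad}
If $u$ is smooth on $\overline B_\rho$ and its graph satisfies \eqref{eq}, then $|Du(0)|$ is bounded in terms of $n$, $\rho$ and an upper bound for $\osc_{B_\rho}u$.
\end{theorem}

\section{Preliminary Lemmas}

Let $E_1,\dots,E_{n+1}$ be the standard basis of $\mathbb R^{n+1}$, and identify $\mathbb R^n$ with $E_{n+1}^\perp$. On $M$ we write
\[
X=(x,u(x)),\qquad W=\sqrt{1+|Du|^2},\qquad N=\frac{(-Du,1)}W,\qquad v=\langle N,E_{n+1}\rangle=\frac1W.
\]
The second fundamental form is $h=D^2u/W$, and $\kappa_1\ge\dots\ge\kappa_n$. Convexity means $\kappa_n\ge0$; the opposite orientation is covered by replacing $u$ with $-u$.

We take covariant derivatives in an orthonormal frame $e_1,\dots,e_n$ with $h_{ij}=\kappa_i\delta_{ij}$ at the point under consideration. Let $(G^{ij})=(I+h^2)^{-1}$, so that $G^{ii}=(1+\kappa_i^2)^{-1}$, and put
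\[
\triangle_Gf=\sum_iG^{ii}f_{ii},\qquad |\nabla_Gf|^2=\sum_iG^{ii}f_i^2,\qquad S=\sum_iG^{ii}\kappa_i .
\]
Note that $|S|\le\frac n2$ and $\sum_iG^{ii}\kappa_i^2=n-\sum_iG^{ii}$. Differentiating \eqref{eq} once and twice gives
\begin{equation}\label{diff}
\sum_iG^{ii}h_{iij}=0,\qquad \sum_iG^{ii}h_{ii11}=\sum_{i,j}G^{ii}G^{jj}(\kappa_i+\kappa_j)h_{ij1}^2 .
\end{equation}
We have $X_{ij}=h_{ij}N$ and $N_i=-\sum_jh_{ij}e_j$, and $h_{ijk}$ is symmetric by the Codazzi equation. Together with the first identity in \eqref{diff}, this yields
\begin{equation}\label{basic}
\triangle_Gv=-\Big(n-\sum_iG^{ii}\Big)v,\qquad \big|\triangle_G|x|^2\big|\le2\sum_iG^{ii}+2|x||S|.
\end{equation}

From here to the end of Section \ref{sec:proof}, we assume $n\ge3$ and fix one of the two cases of Theorem \ref{main}, called critical and convex. Put $\alpha_i=\frac\pi2-\arctan\kappa_i$. Then
\[
0<\alpha_1\le\dots\le\alpha_n<\pi,\qquad \kappa_i=\cot\alpha_i,\qquad G^{ii}=\sin^2\alpha_i,\qquad 2S=\sum_i\sin2\alpha_i,
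\]
and in the critical case the equation reads $\sum_i\alpha_i=\pi$.

\begin{lem}\label{lem:inv}
If $\kappa_n<0$, then $\kappa_{n-1}>0$ and $\sum_i1/\kappa_i\le0$. In particular, we always have $\kappa_{n-1}+\kappa_n\ge0$ and $\kappa_n\ge-\kappa_1/2$.
\end{lem}

\begin{proof}
If $\kappa_n<0$, the phase is critical and $\sum_{i<n}\alpha_i=\pi-\alpha_n<\frac\pi2$. The tangent is superadditive on $[0,\frac\pi2)$, so $\sum_{i<n}1/\kappa_i\le1/|\kappa_n|$. The left side is at least $1/\kappa_{n-1}$, and at least $2/\kappa_1$ because $n\ge3$.
\end{proof}

The next lemma describes the linearized operator where $S$ is small.

\begin{lem}\label{lem:S}
We have $S\ge0$. At a given point, let $k=n-2$ in the critical case, and let $k$ be the number of indices with $\kappa_i\ge1$ in the convex case. Then, with $\delta=C(n)S^{1/3}$,
\[
\Big|\Theta-\frac{k\pi}2\Big|\le\delta,\qquad G^{ii}\le\delta\quad(i\le k),\qquad |G^{ii}-G^{nn}|\le\delta\quad(i>k).
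\]
\end{lem}

\begin{proof}
In the convex case $0\le\sin2\alpha_i\le2S$ for each $i$. Hence $\alpha_i\le\frac\pi2S$ for $i\le k$, and $0\le\frac\pi2-\alpha_i\le\frac\pi2S$ for $i>k$. The claims follow, since $S\le\frac n2$.

In the critical case let $\sigma=\alpha_1+\dots+\alpha_{n-2}$. Repeated use of the identity
\[
\sin2s+\sin2t-\sin(2s+2t)=4\sin s\sin t\sin(s+t)
\]
gives
\[
2S\ge\sin2\sigma+\sin2\alpha_{n-1}+\sin2\alpha_n=4\sin\sigma\sin\alpha_{n-1}\sin\alpha_n\ge4\sin^3\frac\sigma n .
\]
The last step holds because the three angles have sum $\pi$ and each is at least $\sigma/n$. Thus $\sigma\le C(n)S^{1/3}$. Finally, $G^{ii}\le\sigma$ for $i\le n-2$, and $G^{nn}=\sin^2(\alpha_{n-1}+\sigma)$ differs from $G^{n-1,n-1}$ by at most $\sigma$.
\end{proof}

\begin{defn}
A lower support of a function $f$ at $X\in M$ is a smooth function $\underline f$, defined near $X$ on $M$, such that $\underline f\le f$ and $\underline f(X)=f(X)$.
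\end{defn}

\section{A differential inequality for the largest curvature}

\begin{theorem}\label{jacobi}
Suppose that $\kappa_1(X)\ge10$. Then $\log\kappa_1$ has a lower support $b$ at $X$ which satisfies, at $X$,
\[
\triangle_Gb\ge\frac1{50}|\nabla_Gb|^2+\kappa_1S-n .
\]
\end{theorem}

\begin{proof}
Choose a tangent vector field $V$ such that $V=e_1$ and $\nabla_iV=\frac2{3\kappa_1}\sum_{j>1}h_{1ij}e_j$ at $X$. Whatever the multiplicity of $\kappa_1$, the function $f=h(V,V)/|V|^2$ is a lower support of $\kappa_1$. We take $b=\log f$. At $X$ we have $f_i=h_{11i}$ and, since $\kappa_1-\kappa_j\le\frac32\kappa_1$,
\[
f_{ii}=h_{11ii}+\sum_{j>1}\Big(\frac8{3\kappa_1}-\frac{8(\kappa_1-\kappa_j)}{9\kappa_1^2}\Big)h_{1ij}^2\ge h_{11ii}+\frac4{3\kappa_1}\sum_{j>1}h_{1ij}^2 .
\]
The commutator formula $h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2$ and \eqref{diff} now give
\[
\triangle_Gb\ge\frac Q{\kappa_1^2}-|\nabla_Gb|^2+\kappa_1S-n,
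\]
where
\[
Q=\kappa_1\sum_{i,j}G^{ii}G^{jj}(\kappa_i+\kappa_j)h_{1ij}^2+\frac43\sum_i\sum_{j>1}G^{ii}h_{1ij}^2 .
\]
It remains to show that $Q\ge\frac{51}{50}\sum_jG^{jj}h_{11j}^2$. The terms of $Q$ in which $1,i,j$ are distinct are nonnegative by Lemma \ref{lem:inv}, and we drop them.

\smallskip
\noindent\textbf{The terms $h_{11j}^2$ with $j>1$.} Since $2\kappa_1\kappa_j+\frac43\kappa_j^2\ge-\frac34\kappa_1^2$, the coefficient of such a term is
\[
G^{11}G^{jj}\Big(2\kappa_1^2+2\kappa_1\kappa_j+\frac43\kappa_j^2+\frac43\Big)\ge\frac54G^{jj}.
\]

\noindent\textbf{The terms $h_{1jj}^2$ with $j\ge1$.} Put $w_j=G^{jj}h_{1jj}$, $t_j=\kappa_j/\kappa_1$ and $c_j=t_j+\frac23t_j^2$. The sum of these terms is at least $2\kappa_1^2\big(w_1^2+\sum_{j>1}c_jw_j^2\big)$. We claim that
\begin{equation}\label{claim}
\sum_{j>1}c_jw_j^2\ge-\frac{15}{31}w_1^2 .
\end{equation}
This is clear if $\kappa_n\ge0$. Otherwise Lemma \ref{lem:inv} gives $c_n<0<c_j$ for $j<n$, and $\sum_{j>1}1/t_j\le-1$. Therefore
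\[
\sum_{j>1}\frac1{c_j}=\sum_{j>1}\frac1{t_j}-\sum_{j>1}\frac1{t_j+\frac32}\le-1-\frac25-\frac23=-\frac{31}{15},
\]
where we kept only $j=2$ and $j=n$ in the last sum. By \eqref{diff} we have $w_n=-\sum_{j<n}w_j$, so the Cauchy-Schwarz inequality gives
\[
w_n^2\le\Big(\frac{31}{15}+\sum_{1<j<n}\frac1{c_j}\Big)\Big(\frac{15}{31}w_1^2+\sum_{1<j<n}c_jw_j^2\Big).
\]
The first factor is at most $1/|c_n|$, and \eqref{claim} follows. Since $\kappa_1\ge10$, the terms $h_{1jj}^2$ contribute at least
\[
\frac{32}{31}\kappa_1^2w_1^2\ge\frac{51}{50}(1+\kappa_1^2)w_1^2=\frac{51}{50}G^{11}h_{111}^2 .\qedhere
\]
\end{proof}

\section{Slopes of short chords}

In this section and the next, we assume that $|Du|\le L$ on $B_{2\rho}$, where $L\ge1$. Thus $v\ge\frac1{2L}$. Let $K\ge4$ be a parameter with $e^{-K/2}<\rho$. \emph{Constants denoted by $C,C_0,C_1$ depend only on $n,L,\rho$, and never on $K$.}

Write a nonvertical vector in $\mathbb R^{n+1}$ as $(r\xi,z)$, with $r>0$ and $\xi\in\mathbb S^{n-1}$. For $1\le p\le n$ define
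\[
\Phi_p(r\xi,z)=\frac zr-32nL\Big[\,|\xi-E_p|^2+\Big(1+\frac{\log r}K\Big)^2\Big],
\]
and for $x\in\overline B_\rho$ define
\[
q_p(X)=\sup\big\{\Phi_p(Y-X):\ Y=(y,u(y)),\ 0<|y-x|<\rho\big\}.
\]

\begin{lem}\label{chord}
The function $q=q_p$ is continuous, $|q|\le L$, and the supremum is attained. Let $Y$ be a maximizer for $X$, write $y-x=r\xi$, and let $\tilde h$ be the second fundamental form at $Y$. Then the following hold.
\begin{enumerate}
\item[(i)] We have $e^{-2K}\le r\le e^{-K/2}$ and $|\xi-E_p|\le\frac1{4\sqrt n}$.
\item[(ii)] We have $|\tilde h|\le\frac Cr$. The vector $\tau=(\xi,D_\xi u(y))\in T_YM$ satisfies $\tilde h(\tau,\tau)\le\frac C{Kr}$.
\item[(iii)] There are a lower support $\underline q$ of $q$ at $X$ and an orthonormal basis $\tilde e_1,\dots,\tilde e_n$ of $T_YM$ such that, at $X$, we have $|\tilde e_i-e_i|\le Cr|\nabla_i\underline q|$ and
\[
\triangle_G\underline q\ge\frac{W(y)}r\Big(\sum_iG^{ii}\tilde h(\tilde e_i,\tilde e_i)-S\Big)-C_0|\nabla_G\underline q|^2 .
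\]
\end{enumerate}
\end{lem}

\begin{proof}
Every chord has $|z/r|\le L$, and the bracket in $\Phi_p$ vanishes when $y-x=e^{-K}E_p$. Hence $|q|\le L$, and only chords whose bracket is at most $\frac1{16n}$ can compete. The corresponding vectors $y-x$ form a fixed compact subset of $B_\rho\setminus\{0\}$, on which (i) holds. This also proves continuity and attainment.

Let $\tilde N$ be the upward normal at $Y$. Since $Y$ is an interior maximum point, $D\Phi_p(Y-X)=\lambda\tilde N$ for some $\lambda$. Comparing last components gives $\lambda=W(y)/r$. From $|z|\le Lr$ and $|1+\frac{\log r}K|\le\frac14$ we also get
\begin{equation}\label{D2}
|D^2\Phi_p(Y-X)|\le Cr^{-2}.
\end{equation}
The second order condition is $\lambda\tilde h+D^2\Phi_p\le0$ on $T_YM$. So the principal curvatures at $Y$ are at most $C/r$, and $|\tilde h|\le C/r$ by Lemma \ref{lem:inv}. Next, for $t$ near $r$,
\[
u(x+t\xi)-u(x)\le t\big(q(X)+32nL|\xi-E_p|^2\big)+32nL\,t\Big(1+\frac{\log t}K\Big)^2,
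\]
with equality at $t=r$. Comparing second derivatives in $t$, we obtain
\[
W(y)\,\tilde h(\tau,\tau)=D_{\xi\xi}u(y)\le\frac{64nL}{Kr}\Big(1+\frac{\log r}K+\frac1K\Big)\le\frac{32nL}{Kr}.
\]
This proves (ii).

Let $e\mapsto\tilde e$ be the reflection across the hyperplane orthogonal to $N+\tilde N$, restricted to $T_XM$. The reflection takes $N$ to $-\tilde N$, so it maps $T_XM$ isometrically onto $T_YM$. For small $e\in T_XM$ define
\[
\underline q(\exp_Xe)=\Phi_p(\exp_Y\tilde e-\exp_Xe).
\]
This is a lower support of $q$. Differentiating along geodesics, we find at $X$ that $\nabla_i\underline q=-\lambda\langle\tilde N,e_i\rangle$ and
\begin{equation}\label{qii}
\nabla_{ii}\underline q=\lambda\big(\tilde h(\tilde e_i,\tilde e_i)-\langle N,\tilde N\rangle\kappa_i\big)+D^2\Phi_p(\tilde e_i-e_i,\tilde e_i-e_i).
\end{equation}
The last component of $N+\tilde N$ is at least $1/L$, so
\[
|\tilde e_i-e_i|=\frac{2|\langle\tilde N,e_i\rangle|}{|N+\tilde N|}\le2Lr|\nabla_i\underline q|.
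\]
To finish (iii), multiply \eqref{qii} by $G^{ii}$, sum over $i$, and use \eqref{D2} and $S\ge0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We will use Ky Fan's inequality from linear algebra: the trace of a symmetric form over a $j$-dimensional subspace is at least the sum of its $j$ smallest eigenvalues.

\begin{proof}
Let $\rho=R/8$. Theorem \ref{grad} gives $|Du|\le L$ on $B_{3R/4}$, where $L\ge1$ depends only on $n$, $R$ and $\|u\|_{L^\infty}$. We translate a given point of $B_{R/2}$ to the origin, so that $|Du|\le L$ on $B_{2\rho}$. By Lemma \ref{lem:inv}, it suffices to bound $\kappa_1(0)$. Set
\[
\Lambda=C_0+1,\qquad m=ne^{\Lambda L}+1,\qquad\beta=\max\{50,\,2nLm\}.
\]
These numbers do not depend on $K$. Our cutoff function is
\[
\eta=\sum_{p=1}^ne^{\Lambda q_p}+1-v-m\frac{|x|^2}{\rho^2}.
\]
It satisfies $\eta\le m$, $\eta(0)\ge e^{-\Lambda L}$, and $\eta<0$ on $\partial B_\rho$. We may assume $\kappa_1(0)>0$. Then $(\eta_+)^\beta\kappa_1$ attains a positive maximum over $\overline B_\rho$ at an interior point $X$.

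We claim that $\eta\kappa_1\le e^{19K}$ at $X$ if $K=K(n,L,\rho)$ is large. This gives
\[
\kappa_1(0)\le e^{\beta\Lambda L}m^{\beta-1}e^{19K},
\]
which proves the theorem. Suppose instead that $\eta\kappa_1>e^{19K}$ at $X$. In particular, $\kappa_1(X)\ge10$ for large $K$.

\smallskip
\noindent\textbf{Step 1. The maximum principle.} Take $b$ from Theorem \ref{jacobi}. For each $p$ take a maximizer and a lower support from Lemma \ref{chord}, and label the associated objects by $p$. Let $\underline\eta$ be obtained from $\eta$ by replacing each $q_p$ with $\underline q_p$. Then $\beta\log\underline\eta+b$ has a local maximum at $X$. At this point $\beta\nabla\underline\eta=-\eta\nabla b$, and so
\[
0\ge\frac\beta\eta\triangle_G\underline\eta+\Big(\frac1{50}-\frac1\beta\Big)|\nabla_Gb|^2+\kappa_1S-n .
\]
By the choice of $\beta$,
\[
\triangle_G\underline\eta+\frac{e^{19K}}\beta S\le\frac{nm}\beta\le v .
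\]
We insert \eqref{basic} and Lemma \ref{chord}(iii). Since $\Lambda-C_0=1$ and $(n-1)v\ge1/L$, we get
\begin{equation}\label{key}
\sum_p\Lambda e^{\Lambda q_p}\big(I_p+|\nabla_G\underline q_p|^2\big)+\frac1L+\frac{e^{19K}}\beta S\le C\Big(\sum_iG^{ii}+S\Big),
\end{equation}
where
\[
I_p=\frac{W(y_p)}{r_p}\Big(\sum_iG^{ii}\tilde h^p(\tilde e^{\,p}_i,\tilde e^{\,p}_i)-S\Big).
\]

\smallskip
\noindent\textbf{Step 2. Reduction to a plane.} The right side of \eqref{key} is at most $C$, and $|I_p|\le Cr_p^{-2}\le Ce^{4K}$ by Lemma \ref{chord}. Hence $S\le Ce^{-15K}$. So Lemma \ref{lem:S} holds at $X$ with
\[
\delta\le Ce^{-5K},
\]
and $k\ge1$ because $n\ge3$ and $\kappa_1\ge1$. Put $T_p=\sum_{i>k}\tilde h^p(\tilde e^{\,p}_i,\tilde e^{\,p}_i)$. Then $T_p\ge0$. This is clear in the convex case, and in the critical case it follows from Ky Fan's inequality and Lemma \ref{lem:inv}, as $n-k=2$. By Lemma \ref{lem:S},
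\[
I_p\ge G^{nn}\frac{T_p}{r_p}-\frac{C\delta}{r_p^2}-\frac{CS}{r_p}\ge G^{nn}\frac{T_p}{r_p}-Ce^{-K}.
\]
Thus \eqref{key} implies
\[
\sum_p\Big(G^{nn}\frac{T_p}{r_p}+|\nabla_G\underline q_p|^2\Big)+1\le CG^{nn}+Ce^{-K}.
\]
Every term on the left is nonnegative. For large $K$ we conclude that $G^{nn}\ge1/C$, so that $k<n$ and $G^{ii}\ge1/C$ for all $i>k$. The same inequality then bounds $T_p/r_p$, and also $|\nabla_i\underline q_p|$ for $i>k$. With Lemma \ref{chord}(iii), we obtain for every $p$
\begin{equation}\label{plane}
0\le T_p\le Cr_p,\qquad|\tilde e^{\,p}_i-e_i|\le Cr_p\quad(i>k).
\end{equation}

\smallskip
\noindent\textbf{Step 3. A transversal chord.} Since $k\ge1$, there is a unit vector $\omega\in\mathbb R^n$ orthogonal to $e_{k+1},\dots,e_n$. Choose $p$ with $|\langle\omega,E_p\rangle|\ge1/\sqrt n$, and drop the label $p$. Let $P\subset T_YM$ be the span of $\tilde e_{k+1},\dots,\tilde e_n$, and split $\tau=\tau'+\tau''$ with $\tau'\in P$ and $\tau''\perp P$. Note that $|\tau|\le2L$. Lemma \ref{chord}(i) and \eqref{plane} give
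\[
|\langle\tau,\omega\rangle|=|\langle\xi,\omega\rangle|\ge\frac3{4\sqrt n},\qquad|\langle\tau',\omega\rangle|\le Cr\le Ce^{-K/2}.
\]
Hence $|\tau''|\ge\frac1{2\sqrt n}$ for large $K$.

Let $\tilde\kappa_1\ge\dots\ge\tilde\kappa_n$ be the principal curvatures at $Y$. If $\tilde\kappa_n<0$, we are in the critical case, and Lemma \ref{lem:inv} and Ky Fan's inequality give
\[
\frac1{\tilde\kappa_1}\le\frac1{|\tilde\kappa_n|}-\frac1{\tilde\kappa_{n-1}}\le\frac{\tilde\kappa_{n-1}+\tilde\kappa_n}{\tilde\kappa_n^2}\le\frac T{\tilde\kappa_n^2}.
\]
Then $\tilde\kappa_n^2\le\tilde\kappa_1T\le C$. In all cases, therefore, the form $B=\tilde h+C_1\langle\cdot,\cdot\rangle$ is nonnegative on $T_YM$ for some $C_1$. It satisfies $\tr_PB\le C$, and so $B(\tau',\tau')\le C$. Using Lemma \ref{chord}(ii) and $Kr\le Ke^{-K/2}\le1$, we find
\[
B(\tau'',\tau'')\le2B(\tau,\tau)+2B(\tau',\tau')\le\frac C{Kr}.
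\]
The space $P\oplus\mathbb R\tau''$ has dimension $n-k+1$, and $B\ge0$. So Ky Fan's inequality gives
\begin{equation}\label{kk}
\tilde\kappa_k\le\tr_PB+\frac{B(\tau'',\tau'')}{|\tau''|^2}\le\frac C{Kr}.
\end{equation}

\smallskip
\noindent\textbf{Step 4. The equation at $Y$.} We have
\[
\sum_{i>k}\arctan\tilde\kappa_i\le\sum_{i>k}\tilde\kappa_i\le T\le Cr.
\]
The first inequality is clear in the convex case. In the critical case it holds because $\arctan$ is odd and $1$-Lipschitz, and $\tilde\kappa_{n-1}\ge-\tilde\kappa_n$. Now \eqref{eq} at $Y$ and \eqref{kk} give
\[
\frac{k\pi}2-\delta\le\Theta\le\frac{(k-1)\pi}2+\arctan\frac C{Kr}+Cr=\frac{k\pi}2-\arctan\frac{Kr}C+Cr .
\]
Since $\delta\le Ce^{-5K}\le Cr$ and $Kr\le1$, this implies $Kr\le Cr$ with a new constant $C$. That constant does not depend on $K$, so we have a contradiction for large $K$.
\end{proof}

\section{Discussion of the hypotheses}\label{sec:radius}

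The phase restricts the radius. Suppose that a solution is a graph over $B_R$, and let $R'<R$. The function $u+\sqrt{R'^2-|x|^2}$ attains its maximum over $\overline B_{R'}$ in the interior. There a sphere of radius $R'$ touches $M$ from above, so all $\kappa_i\le1/R'$. It follows that
\[
\Theta\le n\arctan\frac1R .
\]
At the critical phase this says $R\le\tan\frac\pi n\le\sqrt3$, and a hemisphere shows that $R=\tan\frac\pi n$ occurs. So the radius $10$ in \cite{QZ} should be read as standing for an arbitrary fixed radius, as in Theorem \ref{main}. Our proof makes no use of this restriction.

Like the proof in \cite{QZ}, ours needs $S\ge0$, which can fail for nonconvex solutions of supercritical phase. We make no claim in that case. In dimension two, Qiu-Tao \cite{QT} showed that the estimate is false for $0<\Theta<\frac\pi2$.

\section{Gradient estimates}\label{sec:grad}

This section uses only \eqref{basic}, which holds for every phase.

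\begin{proof}[Proof of Theorem \ref{grad}]
After adding a constant, we may assume $0\le u\le\mu$, where $\mu>0$ is the given bound for the oscillation. Let
\[
\phi=\frac u{2\mu}+\frac12-\frac{|x|^2}{\rho^2}.
\]
Then $\phi\le1$, $\phi(0)\ge\frac12$, and $\phi\le0$ on $\partial B_\rho$. By \eqref{basic} and $\triangle_Gu=Sv$, we have $|\nabla\phi|+|\triangle_G\phi|\le A$ for some $A=A(n,\rho,\mu)$. Put $\gamma=64A\mu^2$ and $\zeta=e^{\gamma\phi}-1$. The maximum $Z$ of $\zeta W$ is positive and is attained at an interior point. It suffices to bound $Z$.

At this point $\zeta-Zv$ attains its maximum value $0$. Hence $\triangle_G\zeta\le Z\triangle_Gv\le0$, which gives $|\nabla_G\phi|^2\le A/\gamma$. With $u_i=\langle e_i,E_{n+1}\rangle$, we also have
\[
v=\frac\zeta Z,\qquad\kappa_iu_i=-v_i=-\frac{\zeta_i}Z .
\]
Suppose that $Z$ exceeds a large constant depending on $n,\rho,\mu$. Then $v\le\min\{\frac12,\frac\rho{16\mu}\}$ and $\sum_i\kappa_i^2u_i^2\le1$. Since $\nabla u=E_{n+1}-vN$,
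\[
\langle\nabla\phi,\nabla u\rangle=\frac{1-v^2}{2\mu}+\frac{2v\langle x,N\rangle}{\rho^2}\ge\frac1{4\mu}.
\]
The Cauchy-Schwarz inequality now gives
\[
\frac1{16\mu^2}\le|\nabla_G\phi|^2\sum_i(1+\kappa_i^2)u_i^2\le\frac{2A}\gamma=\frac1{32\mu^2},
\]
a contradiction. Thus $Z$ is bounded, and so is $W(0)\le Z/(e^{\gamma/2}-1)$.
\end{proof}

\end{document}
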